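\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{\bm P_{\mathrm f}}
\newcommand{\Pt}{\bm P_{\mathrm{tot}}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bk}{\bm k}
\newcommand{\bx}{\bm x}
\newcommand{\bn}{\bm n}
\newcommand{\bp}{\bm p}
\newcommand{\bP}{\bm P}
\newcommand{\bv}{\bm v}
\newcommand{\be}{\bm e}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bD}{\bm D}
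\newcommand{\bs}{\bm\sigma}

\title{\scshape Existence of Travelling Electrons with Arbitrarily Large Momentum in the Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a non-relativistic charge with spin $\frac12$ coupled to the quantized electromagnetic field. Such a particle is expected to be unstable at large total momentum, because it can emit Cherenkov radiation. We prove that this expectation fails for every nonzero value of the charge. The lowest energy at momentum $P$ is $E(P)=P-\frac12-\Sigma+o(1)$, where $\Sigma$ is the Coulomb self-energy, and it never reaches this asymptote. For a smooth ultraviolet cut-off the velocity satisfies $1-E'(P)=P^{-1+o(1)}$, so at all large momenta the particle is slower than light and cannot radiate. Under the usual infrared condition there is a ground state at all these momenta. The effect is due to zero modes of the Pauli operator in a plane wave that travels along with the particle.
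\end{abstract}

\section{Introduction}
Let a single non-relativistic charged particle with spin $\frac12$ interact with the quantized electromagnetic field. In Coulomb gauge this system is described\footnote{Planck's reduced constant, the speed of light and the bare mass are all set equal to $1$.} by the Pauli-Fierz Hamiltonian
\begin{equation}\label{H}
H=\tfrac12\bigl(\bs\cdot(\bp-\bA(\bx))\bigr)^2+\Hf
\end{equation}
on $L^2(\R^3;\C^2)\otimes\mathcal F$. Here $\bp=-i\nabla$, the components of $\bs$ are the Pauli matrices, and $\mathcal F$ is the bosonic Fock space over the space $\hh$ of $f\in L^2(\R^3;\C^3)$ with $\bk\cdot f(\bk)=0$. The energy and momentum of the field are $\Hf=\dG(|\bk|)$ and $\Pf=\dG(\bk)$. We always write $\bk=r\bn$ with $r=|\bk|$, and $\Pi$ denotes the projection onto the plane orthogonal to $\bn$. The vector potential is
\[
A_j(\bx)=a(g_{j,\bx})+a^*(g_{j,\bx}),\qquad g_{j,\bx}(\bk)=\varphi(r)r^{-\frac12}\e^{-i\bk\cdot\bx}\,\Pi\be_j,
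\]
where $a(f)=\int\overline{f(\bk)}\cdot a(\bk)\dd\bk$ is the annihilation operator. The \emph{form factor} $\varphi:[0,\infty)\to\R$ is assumed throughout to be bounded and measurable, to vanish outside some interval $[0,\Lambda]$, and not to vanish almost everywhere. It contains the charge: a sharp cut-off corresponds to $\varphi=\frac{\sqrt\alpha}{2\pi}1_{[0,\Lambda]}$, with $\alpha$ the fine structure constant. Neither $\varphi$ nor $\Lambda$ is assumed to be small.

The total momentum $\Pt=\bp+\Pf$ is conserved, and $H$ is the direct integral over $\bP\in\R^3$ of the operators
\[
H(\bP)=\tfrac12\bigl(\bs\cdot(\bP-\Pf-\bA(\bm 0))\bigr)^2+\Hf
\]
on $\C^2\otimes\mathcal F$. They are essentially self-adjoint on the space $\mathcal D$ of vectors with finitely many photons, all of bounded momentum \cite{Hi,HH2,LMS}. The \emph{energy-momentum relation} $E(\bP)=\inf\operatorname{spec}H(\bP)$ depends only on $P=|\bP|$, and we also write it as $E(P)$. A ground state of $H(\bP)$ describes a particle in uniform motion together with its own field.

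For a classical field such travelling waves were constructed by Petersen and Solovej \cite{PS}, for all speeds below a bound which, in the presence of spin, is smaller than the speed of light. They also determined the energy of their waves at small speed. For the quantized field the subject begins with Fr\"ohlich \cite{F73,F74}. Dressed particles have since been constructed for $P<\frac13$ at small coupling \cite{BCFS,Chen,CFP}, and by Hasler and Siebert \cite{HS} for almost all $P<1$ by a non-perturbative method. Much less is known at large momentum. One has $E(P)=P+O(1)$, see \cite{F73,Spohn}, and the accepted picture is that beyond a critical momentum the particle sheds photons by Cherenkov radiation, so that the ground state disappears; see for instance \cite[Remark 2.2]{BCFS}. Loss, Miyao and Spohn \cite[Section 1]{LMS} formulate this for a spinless nucleus with any number of spin-$\frac12$ electrons, and they point out that the absence of a ground state at large momentum is an open problem even for a single charge. For scalar fields the picture is supported by the weak coupling results \cite{AMZ,DFP,DS}, and Schmidt \cite{Sch} has recently confirmed it for the Fr\"ohlich polaron at every coupling.

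Our aim is to show that the picture is wrong for a charge with spin. Let
\begin{equation}\label{F}
\Sigma=4\pi\int_0^\infty\varphi(r)^2\dd r\qquad\text{and}\qquad F(P)=E(P)-P+\tfrac12+\Sigma .
\end{equation}
The number $\Sigma$ is the electrostatic self-energy of the charge distribution described by $\varphi$. The letters $c$ and $C$ denote positive constants that depend only on $\varphi$ and may change from line to line.

\begin{theorem}\label{asymptote}
For every form factor, $F(P)\to0$ as $P\to\infty$, and $F(P)\geq c(\log P)^{-\frac13}$ for $P\geq2$. In particular, $E$ is not affine on any half-line.
\end{theorem}

The one-sided derivatives $E'_\pm(P)$ exist everywhere and represent the velocity of the particle. Our main theorem determines how they approach the speed of light.

\begin{theorem}\label{main}
Suppose that $\varphi\in C^2([0,\infty))$. Then there is a $P_0$ such that for all $P\geq P_0$
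\begin{equation}\label{speed}
\frac{c}{P(\log P)^{12}}\leq 1-E'_\pm(P)\leq\frac{C(\log P)^{\frac12}}{P}.
\end{equation}
Moreover, Cherenkov emission is energetically forbidden: for $|\bP|=P\geq P_0$ and all $\bk\in\R^3$,
\begin{equation}\label{noCherenkov}
E(\bP-\bk)+|\bk|-E(\bP)\geq\frac{c\,|\bk|}{P(\log P)^{12}}.
\end{equation}
\end{theorem}

No infrared regularization is involved in these two results. Without one, the photon cloud of a moving charge does not fit into Fock space \cite{HH1}, so for the existence of eigenvectors we impose the usual condition
\begin{equation}\label{IR}
\int_0^\infty\varphi(r)^2\,\frac{\mathrm{d}r}{r}<\infty .
\end{equation}

\begin{theorem}\label{existence}
Suppose that \eqref{IR} holds.
\begin{enumerate}
\item[(a)] For every $\bv\in\R^3$ with $|\bv|<1$ the function $\bP\mapsto E(\bP)-\bv\cdot\bP$ attains its minimum, and $H(\bP_{\bv})$ has a ground state at every minimum point $\bP_{\bv}$. Moreover, $|\bP_{\bv}|\to\infty$ as $|\bv|\to1$.
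\item[(b)] If $\varphi\in C^2([0,\infty))$, then $H(\bP)$ has a ground state for every $\bP$ with $|\bP|\geq P_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) covers sharp cut-offs, and it is the counterpart for the quantized field of the existence theorem in \cite{PS}. We give no estimate of $P_0$, and we do not exclude Cherenkov radiation in an intermediate range of momenta. The spin is essential: Theorem \ref{asymptote} is false for a spinless charge (Remark \ref{spinless}), and we do not decide whether such a charge has ground states at large momentum.
\end{remark}

In Section \ref{variational} we express $F$ through a functional which is a sum of squares. Section \ref{below} shows that this functional can only be small if the particle sits in a strong magnetic field. In Section \ref{infimum} we construct strong fields that do make it small, and this proves Theorem \ref{asymptote}. Theorem \ref{main} is proven in Section \ref{behavior}, by showing that a state with a strong field can always gain energy from additional momentum. Finally, the ground states are obtained in Section \ref{minimizer}.

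\section{Formulation as a Variational Problem}\label{variational}
We begin with two facts that go back to \cite{F73}.

\begin{lemma}\label{basic}
The function $E(\bP)-\frac12\bP^2$ is concave, and $E(\bP)\leq E(\bP-\bk)+|\bk|$ for all $\bP$ and $\bk$. In particular, $F$ is Lipschitz continuous and nonincreasing.
\end{lemma}
\begin{proof}
The operator $H(\bP)-\frac12\bP^2$ is affine in $\bP$, which gives the concavity. Let $\Theta\in\mathcal D$ and $f_l\in\hh$ be unit vectors, with the supports of the $f_l$ shrinking to $\bk$. Since $f_l\rightharpoonup0$, the commutation relations show that $\|a^*(f_l)\Theta\|\to1$ and that the expectation of $H(\bP)$ in $a^*(f_l)\Theta$ tends to $(\Theta,H(\bP-\bk)\Theta)+|\bk|$.
\end{proof}

The travelling waves of \cite{PS} minimize the energy minus $\bv$ times the momentum. We study the same quantity exactly at the speed of light, $\bv=\be_3$. Thus we set
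\[
\En(\Psi)=\bigl(\Psi,(H-\be_3\cdot\Pt+\tfrac12+\Sigma)\Psi\bigr)
\]
on the form domain $D(|\bp|)\cap D(\Hf^{1/2})$ of $H$. Let us write $\langle T\rangle_\Psi=(\Psi,T\Psi)$. Since $H\geq E(|\Pt|)$, we have
\begin{equation}\label{EgeqF}
\En(\Psi)\geq\bigl\langle F(|\Pt|)\bigr\rangle_\Psi .
\end{equation}
To rewrite $\En$ we introduce
\[
u=1-n_3,\qquad \omega=|\bk|-k_3=ru,\qquad \bD=\bp-\be_3-\bA(\bx).
\]
The surface measure on the unit sphere is $\mathrm{d}\bn=\mathrm{d}u\dd\vartheta$, with $\vartheta$ the azimuthal angle. Note also that $|\bn-\be_3|^2=2u$ and $|\Pi\be_3|^2=u(2-u)$. The last identity gives $\|\omega^{-1/2}g_{3,\bx}\|^2=\Sigma$. Completing first one square and then another, we get
\begin{align}
\En(\Psi)&=\tfrac12\|\bs\cdot\bD\Psi\|^2+\bigl\langle\dG(\omega)-A_3(\bx)+\Sigma\bigr\rangle_\Psi\label{E1}\\
&=\tfrac12\|\bs\cdot\bD\Psi\|^2+\int\omega(\bk)\|\tilde a(\bk)\Psi\|^2\dd\bk,\qquad \tilde a(\bk)=a(\bk)-\frac{g_{3,\bx}(\bk)}{\omega(\bk)}.\label{E2}
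\end{align}
So $\En\geq0$, and for normalized $\Psi$ the triangle inequality gives
\begin{equation}\label{omegabound}
\langle\dG(\omega)\rangle_\Psi^{1/2}\leq\En(\Psi)^{1/2}+\Sigma^{1/2}.
\end{equation}
The magnetic field $\bB=\nabla\times\bA$ has components $B_j(\bx)=a(b_{j,\bx})+a^*(b_{j,\bx})$, where
\[
b_{j,\bx}(\bk)=-i\varphi(r)r^{\frac12}\e^{-i\bk\cdot\bx}\,\be_j\times\bn .
\]
It enters through the identity
\begin{equation}\label{Lich}
\|\bD\Psi\|^2=\|\bs\cdot\bD\Psi\|^2+\langle\bs\cdot\bB(\bx)\rangle_\Psi .
\end{equation}
We abbreviate $g_j=g_{j,\bm0}$ and $b_j=b_{j,\bm0}$. The standard relations
\[
\|a(h)\Psi\|\leq\|w^{-\frac12}h\|\,\langle\dG(w)\rangle_\Psi^{1/2}\quad(w=r\text{ or }w=\omega),\qquad \|a^*(h)\Psi\|^2=\|a(h)\Psi\|^2+\|h\|^2\|\Psi\|^2
\]
will be used without comment. So will the Weyl operators $W(h)=\exp(a^*(h)-a(h))$, which satisfy $W(h)^*a(\bk)W(h)=a(\bk)+h(\bk)$.

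\section{Bounds from below}\label{below}
The function $\omega$ vanishes in the forward direction, so $\En$ does not control the field at the position of the particle. It only fails to do so by a logarithm.

\begin{lemma}\label{field}
Let $h_{\bx}=\e^{-i\bk\cdot\bx}h$, where $h\in\hh$ satisfies $|h(\bk)|\leq r^{-1/2}1_{\{r\leq3\Lambda\}}$. Then for normalized $\Psi$
\[
\|(a(h_{\bx})+a^*(h_{\bx}))\Psi\|^2\leq C+C\En(\Psi)\log\bigl(2+\langle\Hf\rangle_\Psi\bigr).
\]
\end{lemma}
\begin{proof}
It suffices to estimate $a(h_{\bx})\Psi$. Put $\delta=(2+\langle\Hf\rangle_\Psi)^{-1}$. The region $u<\delta$ contributes at most $C\delta^{1/2}\langle\Hf\rangle_\Psi^{1/2}\leq C$ to the norm. In the region $u\geq\delta$ we write $a=\tilde a+g_{3,\bx}/\omega$. By \eqref{E2} the first term contributes at most
\[
\|1_{\{u\geq\delta\}}\omega^{-\frac12}h\|\,\En(\Psi)^{\frac12}\leq C\bigl(\En(\Psi)\log\tfrac2\delta\bigr)^{\frac12},
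\]
and the second at most $\int|h||g_3|\omega^{-1}\dd\bk\leq C\int_0^2u^{-1/2}\dd u$.
\end{proof}

The two squares in \eqref{E2} are built from operators that do not commute, and so they cannot easily be small together. Commutators were used in this way to bound self-energies by Lieb and Loss \cite{LL}.

\begin{lemma}\label{uncertainty}
For normalized $\Psi$ we have $\En(\Psi)\bigl(1+|\langle\bs\cdot\bB(\bx)\rangle_\Psi|\bigr)\geq c$.
\end{lemma}
\begin{proof}
We may assume that $\En(\Psi)\leq1$. Consider the operators
\[
Y=a(\omega g_{3,\bx})-\|g_3\|^2,\qquad Y_j=a(k_j\omega g_{3,\bx})-(g_3,k_jg_3).
\]
They are integrals of $\tilde a(\bk)$, so \eqref{E2} gives $\|Y\Psi\|+\|Y_j\Psi\|\leq C\En(\Psi)^{1/2}$ and hence $\|Y^*\Psi\|\leq C$. We compute
\begin{equation}\label{commutator}
[D_j,Y]=Y_j+(g_3,k_jg_3+\omega g_j).
\end{equation}
The constant on the right vanishes for $j=1,2$, because the integrand is odd in $k_j$. For $j=3$ it equals $(g_3,rg_3)>0$. Evaluating $(\sigma_3\Psi,[\bs\cdot\bD,Y]\Psi)$ therefore gives
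\begin{align*}
(g_3,rg_3)&=(\bs\cdot\bD\sigma_3\Psi,Y\Psi)-(\sigma_3Y^*\Psi,\bs\cdot\bD\Psi)-\sum_{j=1}^3(\sigma_3\Psi,\sigma_jY_j\Psi)\\
&\leq C\En(\Psi)^{\frac12}\bigl(1+\|\bD\Psi\|\bigr).
\end{align*}
The identity in the first line extends from a core to the form domain by continuity. The claim now follows from \eqref{Lich}.
\end{proof}

\begin{remark}\label{spinless}
For a spinless particle \eqref{E2} holds with $\|\bD\Psi\|$ in place of $\|\bs\cdot\bD\Psi\|$. Then \eqref{commutator} with $j=3$ gives $\En(\Psi)\geq c$ for all normalized $\Psi$, and consequently $F\geq c$.
\end{remark}

To apply these lemmas to $H(\bP)$ we turn vectors of fixed momentum into wave packets. Fix a real $\chi\in C_0^\infty(\R^3)$ with support in the unit ball and $\|\chi\|=1$.

\begin{definition}
Let $P\geq2$. An \emph{almost minimizer} at $P$ is a unit vector $\Theta\in\mathcal D$ such that $\langle H(P\be_3)\rangle_\Theta\leq E(P)+P^{-1}$. For $X\geq1$ its \emph{localization} is the unit vector
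\[
\Psi_X(\bx)=X^{-\frac32}\chi(\bx/X)\,\e^{i(P\be_3-\Pf)\cdot\bx}\Theta .
\]
\end{definition}

Observe that $\|a(\e^{-i\bk\cdot\bx}h)\Psi_X\|=\|a(h)\Theta\|$, that the same holds for $a+a^*$, and that $\Hf$ has the same distribution in $\Psi_X$ as in $\Theta$.

\begin{lemma}\label{localization}
The localizations of an almost minimizer at $P$ satisfy
\begin{gather*}
\En(\Psi_X)\leq F(P)+P^{-1}+CX^{-2},\qquad\langle\dG(\omega)\rangle_{\Psi_X}\leq C,\\
\|\bp\Psi_X\|+\langle|\Hf-P|\rangle_{\Psi_X}\leq C(\log P)^{\frac12}.
\end{gather*}
\end{lemma}
\begin{proof}
Since $\int\chi\nabla\chi=0$, we have $\langle H\rangle_{\Psi_X}=\langle H(P\be_3)\rangle_\Theta+\frac12X^{-2}\|\nabla\chi\|^2$ and $\langle\Pt\rangle_{\Psi_X}=P\be_3$. This gives the first bound. The second follows from \eqref{omegabound} and $F(P)\leq F(0)$.

Put $L=\log(2+\langle\Hf\rangle_{\Psi_X})$. Lemma \ref{field}, applied to $\bA$ and $\bB$, and \eqref{Lich} give $\|\bp\Psi_X\|\leq CL^{1/2}$. The three terms on the right of
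\[
\Hf-P=\dG(\omega)+(\be_3\cdot\Pt-P)-p_3
\]
commute, and $\|(\Pt-P\be_3)\Psi_X\|\leq C$. Hence $\langle|\Hf-P|\rangle_{\Psi_X}\leq CL^{1/2}$. This forces $\langle\Hf\rangle_{\Psi_X}\leq CP$, and so $L\leq C\log P$.
\end{proof}

\begin{proposition}\label{lower}
$F(P)\geq c(\log P)^{-1/3}$ for all $P\geq2$.
\end{proposition}
\begin{proof}
By Lemmas \ref{field}, \ref{uncertainty} and \ref{localization}, the number $y=\En(\Psi_X)$ satisfies $y(1+(y\log P)^{1/2})\geq c$. Thus $y\geq c(\log P)^{-1/3}$. Letting $X\to\infty$ we get $F(P)+P^{-1}\geq c(\log P)^{-1/3}$. This proves the claim for large $P$, and the monotonicity of $F$ gives the rest.
\end{proof}

\section{The Value of the Infimum}\label{infimum}
We now show that $\inf\En=0$. The second square in \eqref{E2} is small if the particle is localized near a point and dressed with the right coherent state. Ordinarily this would cost kinetic energy, both for the localization and for the vacuum fluctuations of $\bA$. We remove this cost by adding a strong classical plane wave.

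Let $\bA_h$ be the classical field with components $2\operatorname{Re}(g_{j,\bx},h)$, so that $W(h)^*\bA W(h)=\bA+\bA_h$. Our first observation is that plane waves moving with the particle cost nothing. This reflects the fact that a point in the transverse plane has zero capacity.

\begin{lemma}\label{planewave}
Let $\rho,\eta>0$ and let $\bm z=(z_1,z_2,0):[-\rho,\rho]\to\R^3$ be continuous. Then there is a compactly supported $h\in\hh$ with
\[
\|\omega^{\frac12}h\|\leq\eta\qquad\text{and}\qquad\sup_{|\bx|\leq\rho}|\bA_h(\bx)-\bm z(x_3)|\leq\eta .
\]
\end{lemma}
\begin{proof}
The functions $y\mapsto2\operatorname{Re}\int\varphi(r)q(r)\e^{iry}\dd r$, with $q$ complex, bounded and compactly supported in $(0,\infty)$, are dense in $C([-\rho,\rho];\R)$. Indeed, a real measure annihilating them has an entire Fourier transform which vanishes on a set of positive measure, and so it is zero. Choose $q_1$ and $q_2$ so that $z_1$ and $z_2$ are approximated within $\eta/4$. For $0<\tau<1$ put
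\[
h(\bk)=r^{-\frac32}w(u)\sum_{j=1}^2q_j(r)\Pi\be_j,\qquad w(u)=\frac{1_{[\tau^2,\tau]}(u)}{2\pi u\log(1/\tau)}.
\]
Then $\|\omega^{1/2}h\|^2\leq(\|q_1\|^2+\|q_2\|^2)/(2\pi\log(1/\tau))$, and
\[
\bA_h(\bx)=2\operatorname{Re}\sum_{j=1}^2\int\varphi(r)q_j(r)\int\e^{ir\bn\cdot\bx}\,\Pi\be_j\,w(u)\dd\bn\dd r .
\]
As $\tau\to0$ the probability measure $w\dd\bn$ concentrates at $\be_3$. Both conditions therefore hold for small $\tau$.
\end{proof}

Next we need a plane wave that traps the particle in a zero mode. Zero modes are responsible for the collapse of atoms in self-generated fields \cite{FLL}, and as in the work of Loss and Yau \cite{LY} we choose the spinor first and read off the potential afterwards. What matters here is that the mean spin vanishes. This makes the zero mode insensitive, to first order, to slowly varying vector potentials and to transverse momentum.

\begin{lemma}\label{zeromode}
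There are smooth functions $\zeta_1,\zeta_2:\R\to\R$ and a normalized Schwartz function $\psi_0:\R\to\C^2$ with the following properties. The operator $\mathcal L=-i\sigma_3\frac{\mathrm d}{\mathrm dy}-\sigma_1\zeta_1-\sigma_2\zeta_2$ annihilates $\psi_0$, and each $\sigma_j\psi_0$ lies in the $L^2$-closure of $\mathcal LC_0^\infty(\R;\C^2)$.
\end{lemma}
\begin{proof}
The function $f(y)=(y+i/\sqrt2)\e^{-y^2/2}$ has no real zeros and satisfies $\int f^2\dd y=0$. Define $\zeta_1-i\zeta_2=-if'/\bar f$, and let $\psi_0$ be the normalized multiple of $(f,\bar f)$. Then $\mathcal L\psi_0=0$. The numbers $(\psi_0,\sigma_j\psi_0)$ are proportional to $\operatorname{Re}\int f^2$, $\operatorname{Im}\int f^2$ and $\int(|f|^2-|\bar f|^2)$, so they all vanish.

The orthogonal complement of $\mathcal LC_0^\infty$ consists of the $L^2$-solutions of $\mathcal L\psi=0$. This equation has the form $\psi'=M\psi$ with a traceless matrix $M$. The Wronskian of two $L^2$-solutions is thus both constant and integrable, hence zero. So the complement is spanned by $\psi_0$, and it is orthogonal to each $\sigma_j\psi_0$.
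\end{proof}

\begin{proposition}\label{upper}
The infimum of $\En$ over normalized vectors is $0$.
\end{proposition}
\begin{proof}
Let $\varepsilon>0$. Choose a compactly supported $h_0\in\hh$ with $\|\omega^{1/2}h_0-\omega^{-1/2}g_3\|\leq\varepsilon$. By dominated convergence there is a $\rho>0$ such that
\begin{equation}\label{dress}
\|\omega^{\frac12}h_0-\omega^{-\frac12}g_{3,\bx}\|\leq2\varepsilon\qquad\text{for }|\bx|\leq\rho .
\end{equation}
Let $\Xi_0(\bx)=\chi_0(\bx)\Omega$, where $\Omega$ is the vacuum and $\chi_0$ is a smooth function supported in $|\bx|\leq\rho$ with $\int|\chi_0(x_1,x_2,0)|^2\dd x_1\dd x_2=1$. Put $\bm Q=\bp-\bA(\bx)-\bA_{h_0}(\bx)$ and $\Xi_j=Q_j\Xi_0$. For $\psi_1,\psi_2,\psi_3\in C_0^\infty(\R;\C^2)$ and $\ell>0$ we define
\[
\Phi_\ell(\bx)=\ell^{-\frac12}\Bigl(\psi_0\bigl(\tfrac{x_3}{\ell}\bigr)\Xi_0(\bx)+\ell\sum_{j=1}^3\psi_j\bigl(\tfrac{x_3}{\ell}\bigr)\Xi_j(\bx)\Bigr),\qquad\bm z_\ell(x_3)=\ell^{-1}(\zeta_1,\zeta_2,0)\bigl(\tfrac{x_3}{\ell}\bigr).
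\]
Because $\mathcal L\psi_0=0$,
\[
\bs\cdot(\bm Q-\bm z_\ell)\Phi_\ell=\ell^{-\frac12}\sum_{j=1}^3(\sigma_j\psi_0+\mathcal L\psi_j)\bigl(\tfrac{x_3}{\ell}\bigr)\Xi_j+\ell^{\frac12}\sum_{j,l=1}^3\sigma_l\psi_j\bigl(\tfrac{x_3}{\ell}\bigr)Q_l\Xi_j .
\]
For any $\psi$ and $\Xi$ the norm of $\ell^{-1/2}\psi(x_3/\ell)\Xi$ is at most $\|\psi\|\sup_{x_3}\|\Xi(\cdot,\cdot,x_3)\|$. By Lemma \ref{zeromode} we can therefore fix the $\psi_j$ so that the first sum has norm at most $\varepsilon$ for all $\ell$. The second sum is then $O(\ell)$. In the same way we see that $\|\dG(\omega)^{1/2}\Phi_\ell\|=O(\ell)$ and that $\|\Phi_\ell\|\to1$ as $\ell\to0$.

Now take $h$ from Lemma \ref{planewave} with $\bm z=\bm z_\ell$, and set $\Psi=\e^{ix_3}W(h_0+h)\Phi_\ell$. Since $\Phi_\ell$ is supported in $|\bx|\leq\rho$, \eqref{E2} and \eqref{dress} give
\[
\En(\Psi)\leq\tfrac12\bigl(\varepsilon+O(\ell)+\eta\|\Phi_\ell\|\bigr)^2+\bigl(O(\ell)+(2\varepsilon+\eta)\|\Phi_\ell\|\bigr)^2 .
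\]
We let first $\eta$, then $\ell$ and finally $\varepsilon$ tend to zero.
\end{proof}

By \eqref{EgeqF} and Proposition \ref{upper} we have $\inf F\leq0$. Together with Lemma \ref{basic} and Proposition \ref{lower} this proves Theorem \ref{asymptote}.

\section{Behavior of the Energy for Large Momenta}\label{behavior}
Theorem \ref{asymptote} shows that $F$ keeps decreasing, but it does not prevent $F$ from being constant on long intervals. On such an interval the particle could radiate. We exclude this in two steps. First we show that $F$ drops on every interval of relative length $(\log P)^{-16}$. Then we use a concavity property to pass from these intervals to the derivative.

\subsection{Stretching the Photon Cloud}
In this subsection $\lambda=(\log P)^{-16}$, and no smoothness of $\varphi$ is needed.

\begin{proposition}\label{descent}
For all sufficiently large $P$ we have $F(P)-F((1+\lambda)P)>\lambda^{7/4}$.
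\end{proposition}

We argue by contradiction, so suppose that $P$ is large and that
\begin{equation}\label{flat}
F((1+\lambda)P)\geq F(P)-\lambda^{\frac74}.
\end{equation}
Let $\Theta$ be an almost minimizer at $P$ and fix $l\in\{1,2,3\}$. We split the magnetic field according to the direction of the photons. For $j\geq0$ let
\[
I_j=\{\bn\mid2^{-j}<u\leq2^{1-j}\},\qquad b^j=1_{I_j}b_l,\qquad\Delta_j=\|a(b^j-b^{j+1})\Theta\|.
\]
If two neighbouring rings contribute differently to the field, we can lower $\dG(\omega)$ by evening out their contributions, and the particle hardly notices. This may increase the momentum, but by \eqref{flat} a little extra momentum cannot be worth much. So the differences must be small.

\begin{lemma}\label{rings}
If $P$ is sufficiently large and \eqref{flat} holds, then $\Delta_j\leq C\max\{\lambda,2^{-j/6}\}^{1/8}$ for all $j\geq0$.
\end{lemma}
\begin{proof}
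Fix $j$ and put
\[
\tau=2^{-j},\quad\mu=\max\{\lambda,\tau^{\frac16}\},\quad X=\mu^{-1},\quad K=\lceil\mu^{-2}\rceil,\quad s=\tfrac1{10}\mu^{\frac32},\quad\Psi=\Psi_X .
\]
Note that $\tau^{1/2}\leq\mu^3\leq1$. All constants below, and the meaning of ``large $P$'', are independent of $j$.

\medskip\noindent\emph{Step 1: Reduction to finitely many modes.} Divide $[0,\Lambda]$ into $K$ intervals $J_m$ of equal length, and let $\gamma_m^2=\int_{J_m}\varphi^2r^2\dd r$. Intervals with $\gamma_m=0$ are discarded. Define
\[
\beta(\bn)=(1_{I_j}-1_{I_{j+1}})(\bn)\,\be_l\times\bn,\qquad f_m=\gamma_m^{-1}1_{J_m}(r)\varphi(r)r^{\frac12}\beta(\bn),\qquad w_m=\omega^{-1}f_m .
\]
Functions with different indices $m$ have disjoint supports, and $b^j-b^{j+1}=-i\sum_m\gamma_mf_m$. Since $\int_{I_j}u^{-1}\dd\bn=2\pi\log2$ for every $j$, we find
\begin{equation}\label{norms}
(f_m,w_m)=\int\frac{|\beta|^2}{u}\dd\bn\leq4\pi\log2<10,\qquad\|r^{-\frac12}f_m\|^2\leq C\tau,\qquad\|r^{\frac12}w_m\|^2\leq\frac C\tau .
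\end{equation}
Set
\[
M=\sum_m\|a(f_m)\Psi\|^2 .
\]
By \eqref{norms} and Lemma \ref{localization}, $M\leq10\langle\dG(\omega)\rangle_\Psi\leq C$. Pick $r_m\in J_m$. For $|\bx|\leq X$ and $\bk$ in the support of $f_m$ we have $|\e^{-i\bk\cdot\bx}-\e^{-ir_mx_3}|\leq CX(\tau^{1/2}+K^{-1})\leq C\mu$. We make this replacement in $\Delta_j=\|\sum_m\gamma_ma(\e^{-i\bk\cdot\bx}f_m)\Psi\|$ and bound the error by means of $\dG(\omega)$. As $\sum_m\gamma_m^2\leq C$, the result is
\begin{equation}\label{DeltaM}
\Delta_j\leq C(M^{\frac12}+\mu).
\end{equation}

The modes $w_m$ produce almost no vector potential near the particle. Indeed,
\[
(g_{i,\bx},w_m)=\gamma_m^{-1}\int_{J_m}\varphi^2r\int(1_{I_j}-1_{I_{j+1}})\,\e^{ir\bn\cdot\bx}(\be_l\times\bn)_i\,\frac{\mathrm{d}\bn}{u}\dd r .
\]
The inner integral would vanish if $\e^{ir\bn\cdot\bx}(\be_l\times\bn)_i$ were replaced by its value at $\bn=\be_3$. For $|\bx|\leq X$ it is therefore bounded by $CX\tau^{1/2}\leq C\mu^2$. The Cauchy-Schwarz inequality in $r$ now gives
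\begin{equation}\label{invisible}
\sum_m|(g_{i,\bx},w_m)|^2\leq C\mu^4\qquad\text{for }|\bx|\leq X\text{ and }i\in\{1,2,3\}.
\end{equation}

\medskip\noindent\emph{Step 2: The trial state.} We would like to replace $a(\bk)$ by $a(\bk)-s\sum_mw_m(\bk)a(f_m)$. This does not preserve the commutation relations, but it can be achieved at the price of some noise. We record the values of the $a(f_m)$ in auxiliary variables, as in the measurement scheme of Arthurs and Kelly \cite{AK}, and then displace the field accordingly.

Enlarge the Hilbert space by one tensor factor $L^2(\C)$ for each $m$, with coordinate $z_m$. Inequality \eqref{EgeqF} remains valid there. The operators $\xi_m=-\partial/\partial\bar z_m$ are normal, they commute, and $\xi_m^*=\partial/\partial z_m$. So we may define the unitary operators
\[
U_1=W\Bigl(\sum_m\xi_mf_m\Bigr),\qquad U_2=W\Bigl(-s\sum_mz_mw_m\Bigr),\qquad U=U_2U_1 .
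\]
They commute with $\bx$, $\bp$ and $\bs$. The commutator series for $U_1^*z_mU_1$ terminates and gives $z_m+a(f_m)+\frac12\|f_m\|^2\xi_m$. Consequently
\begin{equation}\label{transform}
U^*a(\bk)U=a(\bk)-s\sum_mw_m(\bk)a(f_m)+\sum_m\nu_m(\bk),
\end{equation}
where
\[
\nu_m(\bk)=f_m(\bk)\xi_m-sw_m(\bk)\bigl(z_m+\tfrac12\|f_m\|^2\xi_m\bigr).
\]
By \eqref{norms} we can write
\begin{equation}\label{noise}
r^{\frac12}\nu_m=h_m'\,\tau^{-\frac12}z_m+h_m''\,\tau^{\frac12}\xi_m\qquad\text{with}\qquad\|h_m'\|+\|h_m''\|\leq C,
\end{equation}
where $h_m',h_m''\in\hh$ vanish outside the support of $f_m$.

Let $G$ be the normalized multiple of $\exp(-\sum_m|z_m|^2/\tau)$. Consider the space of functions of the form $G$ times a polynomial in the $z_m$ and $\bar z_m$ of degree at most $4$. On this space the operators $\tau^{-1/2}z_m$ and $\tau^{1/2}\xi_m$ and their adjoints are bounded by an absolute constant, and they all have expectation zero in $G$. Our trial state is
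\[
\Psi'=U(\Psi\otimes G).
\]
The vector $\Psi$ has finitely many photons, all of bounded momentum, and $U$ is a Bogoliubov transformation of finitely many compactly supported modes. So all expressions below are well defined.

\medskip\noindent\emph{Step 3: The energy of the trial state.} We insert \eqref{transform} into $\dG(\omega)=\int\omega\,a^*a$. The terms linear in the $\nu_m$ have expectation zero. Using $\omega w_m=f_m$, \eqref{norms}, \eqref{noise} and the fact that $\omega\leq2\tau r$ on the support of $f_m$, we get
\begin{equation}\label{gain}
\langle\dG(\omega)\rangle_{\Psi'}\leq\langle\dG(\omega)\rangle_\Psi-2sM+10s^2M+CK\tau\leq\langle\dG(\omega)\rangle_\Psi-sM+C\mu^2 .
\end{equation}
Next, $U^*A_i(\bx)U-A_i(\bx)$ is the sum of
\[
-s\sum_m(g_{i,\bx},w_m)a(f_m)+\sum_m(g_{i,\bx},\nu_m)
\]
and its adjoint. Applied to $\Psi\otimes G$, the first sum and its adjoint have norm at most $C\mu^2$, by \eqref{invisible} and $M\leq C$. For the second sum and its adjoint, \eqref{noise} and the Cauchy-Schwarz inequality give the bound $CK^{1/2}\|1_{I_j\cup I_{j+1}}r^{-1/2}g_i\|\leq C(K\tau)^{1/2}\leq C\mu^2$. Formula \eqref{E1} and Lemma \ref{localization} now yield, for large $P$,
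\begin{equation}\label{energyupper}
\En(\Psi')\leq\En(\Psi)-sM+C\mu^2\leq F(P)-sM+C\mu^2 .
\end{equation}

\medskip\noindent\emph{Step 4: The momentum of the trial state.} We claim that for large $P$
\begin{equation}\label{tail}
\bigl\|1_{\{\Hf>(1+\lambda/2)P\}}\Psi'\bigr\|^2\leq C\lambda^2 .
\end{equation}

Suppose first that $\tau>\lambda^6$. Write $\Hf=H_1+H_2$, where $H_1$ is the energy of the photons with direction in $I_j\cup I_{j+1}$. Then $U$ commutes with $H_2$, and $H_1\leq2\tau^{-1}\dG(\omega)$. By \eqref{gain} and Lemma \ref{localization},
\[
\langle(\Hf-P)_+\rangle_{\Psi'}\leq\langle(H_2-P)_+\rangle_\Psi+\langle H_1\rangle_{\Psi'}\leq C(\log P)^{\frac12}+C\lambda^{-6}.
\]
So \eqref{tail} follows from Markov's inequality.

Suppose next that $\tau\leq\lambda^6$, so that $\mu=\lambda$. By \eqref{norms} and the disjointness of the supports, the operator $T=\sum_m|r^{1/2}w_m\rangle\langle r^{-1/2}f_m|$ on $\hh$ has norm at most $C$. According to \eqref{transform},
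\[
U^*\Hf U=\Hf+V_0+V_1,\qquad V_0=\dG\bigl(r^{\frac12}[(1-sT)^*(1-sT)-1]r^{\frac12}\bigr),
\]
where $V_1$ collects the terms that contain some $\nu_m$. We have $\pm V_0\leq Cs\Hf$. By \eqref{noise}, $V_1$ is a sum of at most $CK$ terms. Each of them is a product of one or two of the operators $\tau^{-1/2}z_m$, $\tau^{1/2}\xi_m$ and their adjoints with either a bounded constant or an operator $a(r^{1/2}h)$ or $a^*(r^{1/2}h)$, where $\|h\|\leq C$. Only photons with $r\leq\Lambda$ are involved, so $V_0$ and $V_1$ change the value of $\Hf$ by at most $\Lambda$.

Let $\mathcal K_n$ be the tensor product of the spectral subspace $|\Hf-P|\leq P^{1/2}+n\Lambda$ and the space of functions of the form $G$ times a polynomial of degree at most $2n$. What we have just said shows that for $n=0,1$ the operator $U^*\Hf U-P$ maps $\mathcal K_n$ into $\mathcal K_{n+1}$, with norm at most $C(sP+KP^{1/2})$. This is at most $CsP$ for large $P$, because $K$ and $s^{-1}$ are bounded by powers of $\log P$.

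Let $\Psi_0=1_{\{|\Hf-P|\leq P^{1/2}\}}\Psi$. Then $\Psi_0\otimes G\in\mathcal K_0$, whence $\|(\Hf-P)^2U(\Psi_0\otimes G)\|\leq C(sP)^2$. Also $\|\Psi-\Psi_0\|^2\leq CP^{-1/2}(\log P)^{1/2}\leq\lambda^2$ by Lemma \ref{localization}. Therefore
\[
\bigl\|1_{\{\Hf>(1+\lambda/2)P\}}\Psi'\bigr\|\leq C\frac{s^2}{\lambda^2}+\lambda\leq C\lambda,
\]
and \eqref{tail} is proven in both cases.

\medskip\noindent\emph{Step 5: Conclusion.} The operators $\bp$, $\Pf$ and $\Hf$ commute, and $|\Pt|\leq|\bp|+\Hf$. Moreover, $\|\bp\Psi'\|=\|\bp\Psi\|\leq C(\log P)^{1/2}$. By \eqref{tail}, the probability in the state $\Psi'$ that $|\Pt|>(1+\lambda)P$ is thus at most $C\lambda^2$. The function $F$ is positive, bounded and nonincreasing, so \eqref{EgeqF} and \eqref{flat} give
\[
\En(\Psi')\geq F((1+\lambda)P)-C\lambda^2\geq F(P)-C\mu^{\frac74}.
\]
Comparing with \eqref{energyupper} we obtain $M\leq C\mu^{1/4}$. The lemma follows from \eqref{DeltaM}.
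\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Suppose that \eqref{flat} holds for a large $P$. Since $\langle\Hf\rangle_\Theta\leq CP$, both $\|a(b^j)\Theta\|$ and $\Delta_j$ are bounded by $C(2^{-j}P)^{1/2}$. Summation by parts therefore gives $a(b_l)\Theta=\sum_{j\geq0}(j+1)a(b^j-b^{j+1})\Theta$. We use Lemma \ref{rings} for $j\leq2\log_2P$ and the bound just stated for the other $j$. As $\lambda^{1/8}=(\log P)^{-2}$, we get
\[
\|a(b_l)\Theta\|\leq C\sum_{j\leq2\log_2P}(j+1)\bigl((\log P)^{-2}+2^{-\frac j{48}}\bigr)+CP^{-\frac12}\log P\leq C .
\]
This holds for $l=1,2,3$, so $|\langle\bs\cdot\bB(\bx)\rangle_{\Psi_X}|\leq C$ for every $X\geq1$. Lemmas \ref{uncertainty} and \ref{localization} then give $F(P)+P^{-1}\geq c$. By Theorem \ref{asymptote} this is impossible for large $P$.
\end{proof}

\subsection{The Concavity Argument}
Lemma \ref{basic} says that $F''\leq1$, which is far too weak for our purpose. But the momentum can also be changed by dilating all photon momenta at once, and this is much cheaper.

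\begin{lemma}\label{concavity}
Suppose that $\varphi\in C^2([0,\infty))$. Then for $P\geq2$ and $|t|\leq1$
\[
F(\e^tP)+F(\e^{-t}P)-2F(P)\leq Ct^2\log P .
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be an almost minimizer at $P$. We apply to it the second quantization of the unitary map $f\mapsto\e^{-3t/2}f(\e^{-t}\,\cdot\,)$ and use the result as a trial vector for $H(\e^tP\be_3)$. This gives $F(\e^tP)\leq q(t)$, where
\[
q(t)=\tfrac12\e^{2t}\|y(t)\|^2+\e^t\langle\Hf-P\rangle_\Theta+\tfrac12+\Sigma,\qquad y(t)=\bs\cdot(P\be_3-\Pf-\bA^t)\Theta ,
\]
and $\bA^t$ is $\bA(\bm0)$ with the form factor $\varphi(\e^tr)$. For $|t|\leq1$ this form factor and its first two $t$-derivatives are uniformly bounded and vanish for $r>3\Lambda$. Lemma \ref{localization} gives $\|y(0)\|+|\langle\Hf-P\rangle_\Theta|\leq C(\log P)^{1/2}$, and then Lemma \ref{field} shows that $y(t)$, $y'(t)$ and $y''(t)$ have norm at most $C(\log P)^{1/2}$. So $|q''|\leq C\log P$ on $[-1,1]$, and
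\[
F(\e^tP)+F(\e^{-t}P)\leq2q(0)+Ct^2\log P .
\]
Finally, $\Theta$ can be chosen so that $q(0)$ is arbitrarily close to $F(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be large. By Lemma \ref{concavity} and the continuity of $F$, the function $t\mapsto F(\e^tP)-Ct^2\log P$ is concave on $[-1,1]$. Let $\theta$ be either of the two numbers $P(1-E'_\pm(P))$, which are nonnegative by Lemma \ref{basic}. Then
\begin{equation}\label{tangent}
F(\e^tP)\leq F(P)-\theta t+Ct^2\log P\qquad\text{for }|t|\leq1 .
\end{equation}
Since $0\leq F\leq F(0)$, the choice $t=(\log P)^{-1/2}$ gives $\theta\leq C(\log P)^{1/2}$.

For the lower bound write $P=(1+\lambda)Q$ with $Q$ large and $\lambda=(\log Q)^{-16}$. Proposition \ref{descent} and \eqref{tangent} with $t=-\log(1+\lambda)$ give
\[
\lambda^{\frac74}<F(Q)-F(P)\leq\theta\lambda+C\lambda^2\log P .
\]
Hence $\theta\geq\lambda^{3/4}-C\lambda\log P\geq c(\log P)^{-12}$. This proves \eqref{speed}.

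To prove \eqref{noCherenkov} we increase $P_0$ so that \eqref{speed} and $E'_\pm>0$ hold on $[P_0/2,\infty)$. Let $d=P-|\bP-\bk|$. If $d\leq0$ then $E(\bP-\bk)\geq E(\bP)$ and we are done. If $d>0$ we write
\[
E(\bP-\bk)+|\bk|-E(\bP)=\bigl(F(P-d)-F(P)\bigr)+\bigl(|\bk|-d\bigr).
\]
Both terms are nonnegative. If $d\leq|\bk|/2$ the second is at least $|\bk|/2$. Otherwise we integrate \eqref{speed} over $[P-d/2,P]$ and see that the first is at least $c|\bk|P^{-1}(\log P)^{-12}$.
\end{proof}

\section{Existence of a Minimizer}\label{minimizer}
It remains to pass from the absence of Cherenkov emission to the existence of a ground state. We do this by the familiar method of a small photon mass and the pull-through formula \cite{F74,GLL,LMS}. The published statements concern small momenta, so we include the argument.

\begin{proposition}\label{groundstate}
Assume \eqref{IR}. Suppose that for some $\bP$ and some $0<\delta\leq1$
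\begin{equation}\label{stable}
E(\bP-\bk)+|\bk|-E(\bP)\geq\delta|\bk|\qquad\text{for all }\bk\in\R^3 .
\end{equation}
Then $H(\bP)$ has a ground state.
\end{proposition}
\begin{proof}
For $m>0$ let $\omega_m=(r^2+m^2)^{1/2}$. Let $H_m(\bP)$ be $H(\bP)$ with $\Hf$ replaced by $\dG(\omega_m)$, and let $E_m(\bP)$ be the bottom of its spectrum. Then $E_m\downarrow E$ pointwise as $m\downarrow0$, since $\mathcal D$ is a core. Take $m$ so small that $E_m(\bP)\leq E(\bP)+\delta^2/4$. By \eqref{stable}, the quantity $E_m(\bP-r\bn)+r-E_m(\bP)$ is at least $3\delta r/4$ for $r\geq\delta$. After subtraction of $r^2/2$ it is a concave function of $r$ that vanishes at $r=0$. It is therefore at least $\delta r/4$ for all $r\geq0$. Consequently
\[
R_m(\bk)=\bigl(H_m(\bP-\bk)+\omega_m(\bk)-E_m(\bP)\bigr)^{-1}\quad\text{satisfies}\quad\|R_m(\bk)\|\leq\frac{4}{\delta\,\omega_m(\bk)} .
\]
In the rest of this proof the constants may depend on $\bP$ and $\delta$, but not on $m$.

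Choose a unit vector $\Theta_m$ in the spectral subspace $H_m(\bP)\leq E_m(\bP)+m^2$, and put $\bm V=\bP-\Pf-\bA(\bm0)$. The pull-through formula, that is, the result of commuting $a(\bk)$ through $H_m(\bP)$, reads
\begin{equation}\label{pull}
a(\bk)\Theta_m=R_m(\bk)\sum_{j=1}^3\bigl(g_j(\bk)V_j+\tfrac12b_j(\bk)\sigma_j\bigr)\Theta_m+R_m(\bk)a(\bk)\bigl(H_m(\bP)-E_m(\bP)\bigr)\Theta_m
\end{equation}
for almost every $\bk$. The number operator $\dG(1)$ is bounded by $m^{-1}H_m(\bP)$, so the last term has norm at most $Cm^{1/2}$ in $L^2(\mathrm{d}\bk)$. Since $\bm V^2\leq C(H_m(\bP)+1)$, the first term is bounded by $C|\varphi(r)|r^{-3/2}$, which is square integrable by \eqref{IR}. In particular $\langle\dG(1)\rangle_{\Theta_m}\leq C$.

Let $\varepsilon>0$. Choose $r_0>0$ so that the region $r<r_0$ contributes at most $\varepsilon$ to the $L^2$-norm of the first term in \eqref{pull}. On $r_0\leq r\leq\Lambda$ the operators $R_m(\bk)$ and $\bm VR_m(\bk)$ are uniformly bounded. By the resolvent identity $R_m$ is Lipschitz continuous there, uniformly in $m$. So at the cost of another $\varepsilon$ we may replace $R_m$ by a step function, on a finite partition that does not depend on $m$. Let $\mathfrak v\subset\hh$ be the finite dimensional space spanned by the restrictions of the $g_j$ and $b_j$ to the cells of this partition. Then \eqref{pull} shows that, for small $m$, the expected number of photons of $\Theta_m$ in $\mathfrak v^\perp$ is at most $9\varepsilon^2$. Hence $\Theta_m$ lies within distance $C\varepsilon$ of the finite dimensional space of vectors with at most $\varepsilon^{-2}$ photons, all of them in $\mathfrak v$.

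As $\varepsilon$ was arbitrary, $\Theta_m$ converges in norm along some sequence $m\to0$ to a unit vector $\Theta$. The closed form of $H(\bP)$ is lower semicontinuous and $H(\bP)\leq H_m(\bP)$. Therefore $\langle H(\bP)\rangle_\Theta\leq\lim(E_m(\bP)+m^2)=E(\bP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Part (b) follows from \eqref{noCherenkov} and Proposition \ref{groundstate}. For part (a), note that
\[
E(\bP)-\bv\cdot\bP+\tfrac12+\Sigma\geq F(|\bP|)+(1-|\bv|)|\bP|,
\]
with equality when $\bP$ points in the direction of $\bv$. The left hand side is thus a continuous function tending to infinity, and it has a minimum point $\bP_{\bv}$. Minimality gives $E(\bP_{\bv}-\bk)-E(\bP_{\bv})\geq-\bv\cdot\bk$. So \eqref{stable} holds with $\delta=1-|\bv|$, and $H(\bP_{\bv})$ has a ground state.

Minimality also gives $F(|\bP_{\bv}|)\leq F(Q)+(1-|\bv|)Q$ for every $Q\geq0$. By Theorem \ref{asymptote} this implies that $F(|\bP_{\bv}|)\to0$ as $|\bv|\to1$. Since $F$ is positive and nonincreasing, we conclude that $|\bP_{\bv}|\to\infty$.
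\end{proof}

\end{document}
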